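\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
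\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\be}{\mathbf e}
\newcommand{\bj}{\mathbf j}
\newcommand{\bl}{\mathbf l}

\begin{document}

\title[Hilbert series of relatively free Lie and $H$-module algebras]
{Hilbert series of relatively free special Lie algebras and PI $H$-module algebras are rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a field of characteristic zero. We prove that the multivariate Hilbert series of a relatively free Lie algebra of finite rank is a rational function whenever its variety is special, and in particular whenever the variety is generated by a finite dimensional Lie algebra. We prove the same for relatively free PI $H$-module algebras, where $H$ is any finite dimensional Hopf algebra, semisimple or not, and more generally for all their $T$-spaces. In positive characteristic the second statement fails for every nonsemisimple $H$.
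\end{abstract}

\maketitle

\section{Introduction}

The Hilbert series of a relatively free algebra of finite rank counts the polynomials of each multidegree which survive a given system of identities. For associative PI algebras Belov \cite{Bel97} proved that it is a rational function, and this fact underlies the asymptotic formulas for codimensions in \cite{BR}. Aljadeff and Kanel-Belov \cite{AB} extended the theorem to algebras graded by a finite group. Centrone, Estrada and Ioppolo \cite{CEI} extended it to actions of semisimple Hopf algebras, building on work of Karasik \cite{Kar}. Belov \cite{Bel07} treated a class of nonassociative varieties which includes those generated by finite dimensional alternative and Jordan algebras.

These proofs go through Kemer's theory, which produces a nonzero $T$-ideal that is a finite module over a ring of traces. Our aim is to prove rationality in two basic situations which that method has not reached: Lie algebras, and actions of Hopf algebras that are not semisimple. For finite dimensional Lie algebras the finite basis property is a theorem of Iltyakov \cite{Il}, but as far as we know rationality was available only for particular varieties (see \cite{Dr}).

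Except in Theorem \ref{charp} and Section \ref{special}, the base field $F$ has characteristic zero. We call a series in $t_1,\dots,t_r$ \emph{rational} if it is a polynomial divided by a product of factors $1-t_1^{\alpha_1}\cdots t_r^{\alpha_r}$. A variety of Lie algebras is \emph{special} if it satisfies all the Lie identities of some associative PI algebra. By Ado's theorem, every variety generated by a finite dimensional Lie algebra is special, and so are its subvarieties.

\begin{theorem}\label{lie}
The multivariate Hilbert series of every relatively free algebra of finite rank in a special variety of Lie algebras is rational.
\end{theorem}

\begin{remark}
Some hypothesis on the variety is needed. Free solvable Lie algebras of derived length three and finite rank at least two have intermediate growth \cite{Li}, so their Hilbert series are not rational functions.
\end{remark}

Next let $H$ be a finite dimensional Hopf algebra, and let $\FF$ be the free associative $H$-module algebra, without $1$, on $x_1,x_2,\dots$. A \emph{$T$-space} is a subspace of $\FF$ stable under all $H$-algebra endomorphisms. A \emph{$T$-ideal} is a $T$-space which is an $H$-stable ideal. It is \emph{PI} if it contains a nonzero ordinary polynomial.

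\begin{theorem}\label{hopf}
For every finite dimensional Hopf algebra $H$, the multivariate Hilbert series of every relatively free PI $H$-module algebra of finite rank is rational.
\end{theorem}

The theorem can be refined in two directions: we may prescribe the types of the generators, and we may count only a part of the algebra. Let $\be=(e_1,\dots,e_r)$ be a tuple of idempotents of $H$, and let $\FF_\be$ be the $H$-subalgebra of $\FF$ generated by $e_1x_1,\dots,e_rx_r$.

\begin{theorem}\label{full}
Let $\Gamma$ be a PI $T$-ideal and let $N\supseteq\Gamma$ be a $T$-space. The multivariate Hilbert series of $(N\cap\FF_\be)/(\Gamma\cap\FF_\be)$ is rational.
\end{theorem}

\begin{remark}
Theorem \ref{hopf} is the case $N=\FF$, $e_i=1$. If $H=(FG)^*$ for a finite group $G$, the $e_i$ are minimal idempotents and $N=\FF_g+\Gamma$, we recover the main theorem of \cite{AB}. One may also take for $N/\Gamma$ the $H$-invariants, the center, or the span of the values of any family of polynomials. We do not know of an earlier proof for arbitrary $T$-spaces even when $H=F$.
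\end{remark}

The assumption on the characteristic cannot be removed.

\begin{theorem}\label{charp}
Let $F$ be an infinite field of positive characteristic and let $H$ be a finite dimensional Hopf algebra which is not semisimple. There is a relatively free PI $H$-module algebra of rank one whose Hilbert series is not a rational function.
\end{theorem}

The difficulty common to Theorems \ref{lie} and \ref{full} is that stability under substitutions need not imply stability under multiplication by any trace. The exact forms among all differential forms are the model example. We therefore do not look for trace modules inside the given space. We express its Hilbert series, by an Euler characteristic, through its partial linearizations, on which enough traces do act. Then we degenerate these traces to constants and argue by induction on the support. In the Lie case a second difficulty appears, because substitutions cannot multiply a variable whose value is central in a reductive subalgebra.

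Several ingredients come from earlier work. The absorption of traces by alternating polynomials is due to Razmyslov. Noetherian induction combined with trace rings is the scheme of \cite{Bel97,AB}. For tensor modules over Lie algebras of vector fields, which are the commutative prototype of our modules, noetherianity and rationality were proved by Sam, Snowden and Tosteson \cite{SST} and by Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. The latter paper also combines multiplication operators with the Artin--Rees lemma. The ordering of variables in Section \ref{assoc} is inspired by \cite{SS}, and Koszul complexes were used to control characters in \cite{To}. Our induction needs an ascending chain condition with coefficients. Without coefficients, cases of it are due to Shchigolev \cite{Sh}, Karasik \cite{Kar} and Iltyakov \cite{Il}; we prove the version we need directly.

Section \ref{prelim} contains the common tools. Theorem \ref{full} is proved in Section \ref{assoc}, Theorem \ref{lie} in Section \ref{liecase}, and Theorem \ref{charp} in Section \ref{special}.

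\section{Preliminaries}\label{prelim}

Extension of scalars does not change Hilbert series, so we assume that $F$ is algebraically closed. From now on $\FF$ is either the free $H$-module algebra or the free Lie algebra on $X=\{x_1,x_2,\dots\}$, and $V$ is the span of $X$. In the Lie case all idempotents $e$, $e_i$ below are equal to $1$. We write $\Id(B)\subseteq\FF$ for the identities of an algebra $B$.

We use the standard invariant theory of matrices and the following two facts, for all of which see \cite{AGPR}.
\begin{itemize}
\item An affine associative PI algebra satisfies all the identities of some $M_n(F)$.
\item For every $d$ there is a multilinear polynomial $g_d$ which is central and nonzero on $M_d(F)$ and alternates in $d^2$ of its variables.
\end{itemize}

\subsection*{$T$-modules}
A \emph{$T$-module} $M$ is a right module over the operad of $\FF$. Thus for every finite set $I$ of variables there is a space $M\langle I\rangle$ of multilinear elements. Variables can be renamed, and a multilinear element of $\FF$ can be substituted for a variable, with the usual rules. We identify $M$ with
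$$\bigoplus_{n\ge0}M\langle 1,\dots,n\rangle\otimes_{S_n}V^{\otimes n}.$$
This is a polynomial representation of $\GL(V)$ on which the endomorphisms and derivations of $\FF$ act. Let $\partial_{x\to w}$ be the derivation which sends $x$ to $w$ and kills the other variables. A subspace of $M$ is a submodule if and only if it is stable under all $\partial_{x\to w}$. The submodules of $\FF$ are the $T$-spaces. For any algebra $B$, the polynomial maps from $B^X$ to a vector space form a $T$-module.

Let $M(r)$ be the part of $M$ in the variables $x_1,\dots,x_r$, and let $M_\be$ be the image of the endomorphism $x_i\mapsto e_ix_i$ on $M(r)$. The functor $M\mapsto M_\be$ is exact and respects tensor products, on which substitutions act diagonally. We write $\Hilb_M(t_1,\dots,t_r)$ for the Hilbert series of $M_\be$. We call $M$ \emph{rational} if this series is rational for all $r$ and $\be$.

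A \emph{$T$-algebra} is a commutative algebra in the category of $T$-modules. Its ideals and modules are always taken in this category. It is \emph{connected} if its part of degree zero is $F$. It is \emph{constant} if substituting an element of degree at least two for a variable of a multilinear element always gives zero.

We say that $M$ has \emph{bounded rows} if, for some $r$, it involves only Schur functors with at most $r$ rows. A $\GL(V)$-submodule of $M$ is then determined by its intersection with $M(r)$. A $T$-algebra $A$ is \emph{admissible} if it has bounded rows and every $A(r)$ is affine. An $A$-module $M$ is \emph{finite} if it has bounded rows and every $M(r)$ is finite over $A(r)$. By passing to a large $r$ we see that finite modules over admissible algebras satisfy the ascending chain condition (ACC) and the Artin--Rees lemma. For the same reason, an element of $A(r)$ which kills $M(r)$, with $r$ large, kills $M$.

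\begin{lemma}\label{prime}
A proper ideal $I$ of an admissible algebra $A$ is either prime or contains a product of two strictly larger ideals.
\end{lemma}

\begin{proof}
We may take $I=0$. The nilradical is stable under derivations, and it is nilpotent because $A$ has bounded rows. If it is nonzero we are done. If $A$ is reduced, the annihilator of any subset is stable under derivations. For a nonzero zero divisor $a$, take $\operatorname{Ann}(a)$ and $\operatorname{Ann}\operatorname{Ann}(a)$.
\end{proof}

\subsection*{Marks}
Let $e$ be an idempotent and let $z_1,\dots,z_j$ be new variables, called \emph{marks}. Let $M[j]=M[j,e]$ consist of the elements of $M$ in the variables $X\cup\{z_1,\dots,z_j\}$ which are multilinear and alternating in the marks and are fixed by $z_k\mapsto ez_k$. It is a $T$-module in the variables $X$, and it is finite over $A$ if $M$ is. Iterating, we get $M[\bj]$ for $\bj=(j_1,\dots,j_m)$, with $m$ sets of marks. If $M$ has bounded rows, then
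\begin{equation}\label{euler}
\sum_{j\ge0}(-t_r)^j\Hilb_{M[j,e_r]}(t_1,\dots,t_r)=\Hilb_M(t_1,\dots,t_{r-1}),
\end{equation}
and the sum is finite. This is the usual cancellation of an even and an odd variable of equal weight in the character of a polynomial functor.

The elements of the free algebra on $X\cup\{z\}$ which are linear in $z$ form an associative algebra $\cA$ under composition. It is graded by the degree in $X$, and its positive part $\cA_+$ is generated in degree one. In the Lie case $\cA=U(\FF)$. For $a\in\cA_+$ and $1\le J\le j$, the \emph{mark operator} $\theta_J(a)$ on $M[j]$ is the sum, over all sets of $J$ marks, of the substitution $z_k\mapsto eaez_k$ applied to the marks in that set. It preserves $N[j]$ for every submodule $N\subseteq M$.

To keep track of these operators we allow a $T$-module $Q$ to carry \emph{operators}, that is, a map of $T$-modules $\Theta\otimes Q\to Q$ for some $T$-module $\Theta$. Submodules are then required to be stable under $\Theta$, and any commutative algebra acting on $Q$ is required to commute with $\Theta$. The only operators used will be mark operators.

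\subsection*{Good modules}
The letter $\Lambda$ will always denote an admissible constant $T$-algebra.

\begin{definition}
A $T$-module $Q$, possibly with operators, is \emph{good} if for every $\Lambda$ the $\Lambda$-submodules of $\Lambda\otimes Q$ satisfy the ACC, and they are all rational when $\Lambda$ is connected.
\end{definition}

Subquotients and extensions of good modules are good. A module of finite length over $\GL(V)$ is good, by the theorem of Hilbert and Serre.

\begin{lemma}\label{handle}
Let $D$ be a connected admissible algebra, let $\fd\subseteq D_+$ be an ideal, and let $Q$ be a $T$-submodule of a $D$-module. Suppose that $\fd N\subseteq N$ for every $\Lambda$ and every $\Lambda$-submodule $N\subseteq\Lambda\otimes Q$, and that $Q/\fd^LQ$ is good for all $L$. Then $Q$ is good, and for each such $N$
\begin{equation}\label{AR}
N\cap(\Lambda\otimes\fd^LQ)\subseteq\fd N\qquad\text{for large }L.
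\end{equation}
\end{lemma}

\begin{proof}
We first prove the following claim.

$(*)$ \emph{Let $Q_1$ be a module over a connected admissible algebra $E$, and suppose that $Q_1/E_+Q_1$ is good. Then the $\Lambda\otimes E$-submodules of $\Lambda\otimes Q_1$ satisfy the ACC, and they are rational if $\Lambda$ is connected.}

Filter $E$ by $E_{\ge k}$ and $Q_1$ by $E_{\ge k}Q_1$. These are filtrations by submodules, finite in each degree. The algebra $\gr E$ is constant, because substituting a product raises the degree, and $\gr Q_1$ is a quotient of $\gr E\otimes(Q_1/E_+Q_1)$. Passing to associated graded submodules preserves Hilbert series and strict inclusions. So $(*)$ follows from the definition of a good module, applied to the constant algebra $\Lambda\otimes\gr E$.

Put $Q'=\fd Q$. This is a $D$-module, and $Q'/D_+Q'$ is good, being a quotient of $\fd Q/\fd^2Q$. So $(*)$ applies to $Q'$. It also applies to the Rees module $\bigoplus_k\fd^kQ'$ over the connected admissible algebra $\bigoplus_k\fd^k$, since the relevant quotient is again $Q'/D_+Q'$.

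Given $N$, put $N'=DN\cap(\Lambda\otimes Q')$. By the ACC in the Rees module, the submodule $\bigoplus_kN'\cap(\Lambda\otimes\fd^kQ')$ is generated by finitely many of its summands. Hence for large $L$
$$N'\cap(\Lambda\otimes\fd^LQ)\subseteq\fd N'\subseteq\fd N\subseteq N.$$
This proves \eqref{AR}. It also shows that $N\cap(\Lambda\otimes\fd^LQ)=N'\cap(\Lambda\otimes\fd^LQ)$ is a $D$-submodule, so it is rational by $(*)$ when $\Lambda$ is connected. The quotient of $N$ by it embeds in $\Lambda\otimes Q/\fd^LQ$, so $N$ is rational.

For an ascending chain $N_i$, the modules $N_i'$ stabilize by $(*)$. So, for one large $L$, the intersections $N_i\cap(\Lambda\otimes\fd^LQ)$ stabilize. The images of the $N_i$ in $\Lambda\otimes Q/\fd^LQ$ stabilize as well.
\end{proof}

\subsection*{Generic points and traces}
In the Lie case let $B=\fsl_n(F)$. In the associative case let $B=\Hom(H,M_n(F))$, with the convolution product and the action $(h\varphi)(h')=\varphi(h'h)$. In both cases $\GL_n$ acts on $B$ by conjugation, and
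$$C_0=F[B^X]^{\GL_n}$$
is a connected admissible algebra. For a finite dimensional representation $W$ of $\GL_n$, the covariants $(F[B^X]\otimes W)^{\GL_n}$ form a finite $C_0$-module.

Fix a prime ideal $\fp$ of the $T$-algebra $C_0$. Put $C=C_0/\fp$ and let $K$ be an algebraic closure of the fraction field of $C$. A finite $C$-module is \emph{torsion} if it is killed by a nonzero element of $C$. Its annihilator in $C_0$ is then an ideal strictly containing $\fp$.

By the theorem on semisimple representations with prescribed traces \cite{AGPR,Rou}, the map $C_0\to K$ is evaluation at a point $y^0\in B_K^X$ whose matrices act semisimply on $K^n$. Let $B'\subseteq B_K$ be the $K$-subalgebra generated by $y^0$; it is an $H$-subalgebra in the associative case. Put
$$S=K[(B')^X].$$
The ideal $\fp$ vanishes on $(B')^X$. Indeed, $B'$ is spanned by elements $w(y^0)$ with $w\in\FF$, and for multilinear $c\in\fp$ we have $c(w_1,\dots,w_m)\in\fp$. So restriction gives a map of $T$-algebras $C\to S$. It is injective, as one sees by evaluating at $y^0$.

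A \emph{constituent} is an irreducible subquotient $\sigma$ of $B_K$ under the operators $a(y^0)$, $a\in\cA$. It is \emph{live} if $\cA_+$ acts nontrivially on it. In that case the operators $a(y^0)$, $a\in\cA_+$, span $\End_K\sigma$, by Burnside's theorem. Evaluation on $(B')^X$ gives a homomorphism $\cA\to\End\sigma\otimes S$. The trace of every $a\in\cA$ on $\sigma$ is integral over $C$, because the characteristic polynomial of $a$ on $B$ has coefficients in $C_0$.

\begin{lemma}\label{traces}
Let $Z$ be a $T$-algebra and let $\cA\to M_d(Z)$ be a homomorphism which commutes with substitutions. Let $\cT\subseteq Z$ be the $F$-algebra generated by the traces of $\cA_+$, and let $\fc\subseteq Z$ be the $F$-span of the scalars $g_d(a_1,a_2,\dots)$ with $a_k\in\cA_+$. Then $\cT$ is connected and admissible, and $\fc$ is an ideal of $\cT$ contained in $\cT_+$. Every $c\in\fc$ is the image of an element of $\cA_+$ which acts as zero in all representations of dimension less than $d$.
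\end{lemma}

\begin{proof}
The algebra $\cT$ is a quotient of the trace ring of generic $d\times d$ matrices indexed by a basis of the degree one part of $\cA$, so it is admissible. A scalar matrix $c$ equals $\tr(c)/d$, so $\fc\subseteq\cT_+$. If $u_1,\dots,u_{d^2}$ are the alternating variables of $g_d$, then on $d\times d$ matrices
$$\sum_kg_d(\dots,au_k,\dots)=d\tr(a)\,g_d .$$
So $\fc$ is an ideal. The last assertion follows from the alternation.
\end{proof}

We say that such an element of $\cA_+$ \emph{realizes} $c$. For a finite nonempty set $\Sigma$ of live constituents of dimension $d$, we apply the lemma with $Z=S^\Sigma$ and denote the results by $\cT_\Sigma$ and $\fc_\Sigma$. Their elements are tuples $c=(c_\sigma)_{\sigma\in\Sigma}$. An ideal of $\cT_\Sigma$ is \emph{large} if it has an element with no zero coordinate. As $F$ is infinite, it is enough that no coordinate vanish identically on the ideal. So $\fc_\Sigma$ is large.

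\begin{lemma}\label{scalars}
Let $Q$ be a finite $C$-submodule of an $S$-module, and suppose that all torsion subquotients of $Q$ are good. Then $Q$ is good in each of the following cases.
\begin{enumerate}
\item[(a)] There are a set $\Sigma$ as above, integers $k_\sigma\ge1$ and a large ideal $\fc'\subseteq\fc_\Sigma$ such that, for all $c\in\fc'$, multiplication by $\prod_\sigma c_\sigma^{k_\sigma}$ preserves every $\Lambda$-submodule of $\Lambda\otimes Q$.
\item[(b)] The operators of $Q$ include those of a set of marks. Each mark of this set ranges over copies of a constituent, a fixed number of marks for each constituent, and at least one of these constituents is live.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $J=\sum k_\sigma$. Map $(\cT_\Sigma^{\otimes J})^{S_J}$ to $S$ by taking the $\sigma$-coordinate in $k_\sigma$ of the factors and multiplying. The image $D$ is connected and admissible, by Noether's theorem. The image $\fd$ of $((\fc')^{\otimes J})^{S_J}$ is an ideal of $D$, spanned by the products $\prod c_\sigma^{k_\sigma}$. Some $\delta\in\fd$ is nonzero. It is integral over $C$ and $S$ is a domain, so there is a nonzero $\gamma\in C\cap\delta C[\delta]$. Then $\gamma^LQ\subseteq\fd^LQ$, so $Q/\fd^LQ$ is torsion and hence good. Now apply Lemma \ref{handle}.

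(b) Among the live constituents occupied by the marks, let $\Sigma$ consist of those of largest dimension. Let $k_\sigma$ be the number of marks in $\sigma$ and put $J=\sum k_\sigma$. If $a$ realizes $c\in\fc_\Sigma$, then $a$ kills the other occupied constituents. So $\theta_J(a)$ is multiplication by $\prod c_\sigma^{k_\sigma}$, and (a) applies.
\end{proof}

\section{Proofs: the associative case}\label{assoc}

In this section $B=\Hom(H,M_n(F))$. We prove the following statement.

\begin{theorem}\label{goodassoc}
Every finite $C_0$-module is good.
\end{theorem}

We show, by Noetherian induction on the ideal $I$ of $C_0$, that all finite modules killed by $I$ are good. By Lemma \ref{prime} we may assume that $I=\fp$ is prime and that all torsion $C$-modules are good.

The algebra $B'$ has no nonzero nilpotent $H$-stable ideal. Indeed, evaluation at $1\in H$ is a semisimple representation of $B'$ and so kills such an ideal, and $\varphi(h)=(h\varphi)(1)$. Skryabin proved that an $H$-semiprime artinian $H$-module algebra with $1$ is a finite direct product of $H$-simple algebras \cite{Sk}. Applying this to $K\oplus B'$, we get
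$$B'=B_1\oplus\dots\oplus B_q,$$
where each $B_i$ is $H$-simple with $1$ and hence is a live constituent. We allow $q=0$.

We say that a finite $C$-module has \emph{level at most $s$} if it embeds in an $S$-module generated by elements of degree at most $s$. Only the zero module has negative level. A torsion free finite module $M$ embeds in $S\otimes_CM$, so it has finite level. The torsion elements of any finite $C$-module form a torsion submodule. Thus each of the properties below needs to be checked only for modules of finite level.

\begin{lemma}\label{marks}
Let $M$ have level at most $s$ and let $j\ge1$. Then $M[j,e]$ has a submodule $M'$, stable under the mark operators, such that $M'$ is good as a module with these operators and $M[j,e]/M'$ has level at most $s-1$.
\end{lemma}

\begin{proof}
Let $M\subseteq\widehat M$, where $\widehat M$ is generated over $S$ in degrees at most $s$. Put $M'=M[j]\cap(S[j]\cdot\widehat M)$. The algebra $S$ is generated in degree one. Hence $\widehat M[j]/S[j]\cdot\widehat M$ is generated over $S$ by products of linear forms in some of the marks with generators of $\widehat M$ which involve at least one mark. These have degree at most $s-1$ in $X$.

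The module $S[j]\cdot\widehat M$ is a quotient of
$$\textstyle\bigwedge^j(eB')^*\otimes_K\widehat M=\bigoplus_{j_1+\dots+j_q=j}\ \bigotimes_i\bigwedge^{j_i}(eB_i)^*\otimes_K\widehat M ,$$
where the mark operators act through the first factor. Filter it by the images of the partial sums. Lemma \ref{scalars}(b) applies to every factor of the induced filtration of $M'$.
\end{proof}

\begin{lemma}\label{acc}
For every finite $C$-module $M$ and every $\Lambda$, the $\Lambda$-submodules of $\Lambda\otimes M$ satisfy the ACC.
\end{lemma}

\begin{proof}
We use induction on the level. Let $N\subseteq\Lambda\otimes M$ be a $\Lambda$-submodule. A multilinear element of $\Lambda\otimes M$ is a sum of terms, each of which distributes the variables between the two factors. Let $P$ and $I$ be disjoint finite sets of variables and let $z$ be a further variable. Consider the elements of $N\langle P\cup\{z\}\cup I\rangle$ in all of whose terms the variables of $P$ lie in $\Lambda$. In each of them keep only the terms in which $z$ lies in $M$, and call the resulting space $N^*\langle P,I\rangle$.

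These spaces are the multilinear components of a subrepresentation
$$N^*\subseteq\Lambda(U\oplus V)\otimes M[1]$$
under $\GL(U)\times\GL(V)$. Here $U$ is a second copy of $V$, which carries the variables of $P$, and the mark is taken with $e=1$. Consider multiplication by $\Lambda(U\oplus V)$, substitution for a variable of $I$, and the mark operators, where in the last two cases the new variables are added to $I$. These operations leave the variables of $P$ in $\Lambda$ and do not move $z$ from one factor to the other. So they preserve $N^*$.

If $\Lambda$ has at most $r$ rows, then $N^*$ is determined by its value at $U=F^r$. This value is a $\Lambda'$-submodule of $\Lambda'\otimes M[1]$, stable under the mark operators, where $\Lambda'=\Lambda(F^r\oplus V)$ is again admissible and constant. By Lemma \ref{marks} and the induction hypothesis, the spaces $N^*$ satisfy the ACC. So do the intersections of $N$ with the finite $\Lambda$-module $\Lambda\otimes M\langle\emptyset\rangle$.

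It remains to see that $N_1\subseteq N_2$ are equal if they have the same $N^*$ and the same intersection with $\Lambda\otimes M\langle\emptyset\rangle$. Let $f\in N_2\langle1,\dots,m\rangle$, and let $i$ be the first variable which lies in $M$ in some term of $f$. Take $P=\{1,\dots,i-1\}$ and $z=i$. Subtracting a suitable element of $N_1$ from $f$ increases $i$. After finitely many steps $f$ lies in $\Lambda\otimes M\langle\emptyset\rangle$, and hence in $N_1$.
\end{proof}

\begin{lemma}\label{rat}
Every $T$-submodule $N$ of a finite $C$-module $M$ is rational.
\end{lemma}

\begin{proof}
We use induction on the level and then on $r$. For $j\ge1$ the submodule $N[j,e_r]\subseteq M[j,e_r]$ is stable under the mark operators. By Lemma \ref{marks} and induction on the level, it is rational. Now \eqref{euler} expresses $\Hilb_N(t_1,\dots,t_r)$ through these series and $\Hilb_N(t_1,\dots,t_{r-1})$.
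\end{proof}

\begin{proof}[Proof of Theorem \ref{goodassoc}]
Let $M$ be a finite $C$-module and let $\Lambda$ be connected. It remains to show that every $\Lambda$-submodule $N\subseteq\Lambda\otimes M$ is rational. Since $\Lambda$ is constant, the degree in $\Lambda$ is preserved by substitutions. Replacing $N$ by its module of lowest forms, we may assume that $N$ is graded by this degree. Choose $k$ such that $P=\Lambda_1\oplus\dots\oplus\Lambda_k$ generates $\Lambda$. It is a $T$-submodule of $\Lambda$ of finite length over $\GL(V)$.

Consider the Koszul complex $\bigwedge^\bullet P\otimes N$. Its homology $\mathcal H_i$ is a subquotient of $\Lambda\otimes(\bigwedge^iP\otimes M)$, so it is finitely generated under $\Lambda$ and substitutions, by Lemma \ref{acc}. It is also killed by $\Lambda_+$. Hence it lies in finitely many $\Lambda$-degrees, and is a $T$-subquotient of a finite $C$-module. By Lemma \ref{rat} it is rational. The space $P_\be$ is finite dimensional. If $\alpha$ runs over the multidegrees of a basis of it, then
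$$\prod_\alpha(1-t^\alpha)\cdot\Hilb_N=\sum_{i=0}^{\dim P_\be}(-1)^i\Hilb_{\mathcal H_i}.$$
So $N$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
The algebra $\FF(r)/\Gamma(r)$ is affine and PI, so it satisfies the identities of some $M_n(F)$. Evaluation at $1\in H$ shows that an element of $\Id(B)$, viewed as an ordinary polynomial in the letters $hx_i$ with $h$ in a basis of $H$, is an identity of $M_n(F)$. Hence $\Id(B)(r)\subseteq\Gamma(r)$. This embedding argument is also the starting point of \cite{Kar}. Adding $\Id(B)$ to $\Gamma$ and to $N$ therefore does not change the series in question. Finally, $\FF/\Id(B)$ is a $T$-submodule of the finite $C_0$-module $(F[B^X]\otimes B)^{\GL_n}$, so Theorem \ref{goodassoc} applies.
\end{proof}

\section{Proofs: the Lie case}\label{liecase}

Now $B=\fsl_n(F)$ with $n\ge2$. The analogue of Theorem \ref{goodassoc} is false for Lie substitutions. For example, the invariants restricted to diagonal matrices form an infinite dimensional constant $T$-module. We must therefore use a smaller class of modules.

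For $\bj=(j_1,\dots,j_m)$ with $m\ge0$, let $M_\bj$ be the space of equivariant polynomial maps
$$\textstyle B^X\longrightarrow\Hom\bigl(\bigwedge^{j_1}B\otimes\dots\otimes\bigwedge^{j_m}B,\ B\bigr)$$
which vanish whenever all the variables and all the marks lie in one proper Levi subalgebra of $B$. It is a finite $C_0$-module, and we equip it with the mark operators of all $m$ sets. Let $\cK$ be the class of subquotients of the $M_\bj$, taken as $C_0$-modules with operators. If $Q\in\cK$, then $Q[\bl]\in\cK$, because $M_\bj[\bl]\subseteq M_{(\bj,\bl)}$.

\begin{theorem}\label{goodlie}
Every member of $\cK$ is good.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{lie}, assuming Theorem \ref{goodlie}]
For $n\ge3$, every proper Levi subalgebra of $\fsl_n$ satisfies the identities of $\fsl_{n-1}$. So $\Id(\fsl_{n-1})/\Id(\fsl_n)$ embeds in the module $M_\emptyset$ of $\fsl_n$. Likewise $[\FF,\FF]/\Id(\fsl_2)$ embeds in the module $M_\emptyset$ of $\fsl_2$, and $\FF/[\FF,\FF]=V$. Hence $\FF/\Id(\fsl_n)$ is good for every $n$.

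A relatively free algebra of rank $r$ in a special variety is a quotient of a Lie subalgebra of an affine associative PI algebra. So it satisfies the identities of $\fsl_n$ for some $n$, and it is the part in $r$ variables of a quotient of $\FF/\Id(\fsl_n)$.
\end{proof}

We prove Theorem \ref{goodlie} by the same Noetherian induction as before. Thus we fix a prime $\fp$, assume that the torsion $C$-modules in $\cK$ are good, and consider the members of $\cK$ killed by $\fp$.

Write $\fr=B'$. It acts semisimply on $K^n$, so it is reductive and $B_K=\fr\oplus\fn$ for a semisimple $\fr$-module $\fn$. After conjugating $y^0$, we may assume that the simple ideals of $\fr$ are defined over $F$. If $\fr=0$, then $C=F$ and finite $C$-modules have finite length. So we assume $\fr\ne0$.

\subsection*{Reduction to leading terms}
Let $M=M_\bj$, and let $M^k$ be the submodule of maps which vanish to order at least $k$ along $\fr^X$. Then $\fp M^k\subseteq M^{k+1}$.

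\begin{lemma}\label{taylor}
Let $M_1/M_2$ be a subquotient of $M$ killed by $\fp$. For large $k$, the image of $M_1\cap M^k$ in $M_1/M_2$ is torsion.
\end{lemma}

\begin{proof}
We work in $r$ variables, with $r$ large, and extend scalars to $K$. Let $R=K[B^r]$, let $\fm$ be the maximal ideal of $R^{\GL_n}$ at $y^0$, and let $\widetilde M=(R\otimes W)^{\GL_n}$ be the full module of covariants containing $M(r)$.

The orbit of $y^0$ is closed, and it is the only closed orbit in the zero set of $\fm R$. Let $\fq$ be its ideal. In $R/\fm^LR$ the intersection of the powers of $\fq$ is zero. Indeed, by Krull's theorem its support is a closed invariant set which misses the closed orbit. By reductivity, $\widetilde M/\fm^L\widetilde M=(R/\fm^LR\otimes W)^{\GL_n}$, and this space is finite dimensional. An element of $M^k$ vanishes to order $k$ along the smooth orbit, so it lies in $\fq^k\otimes W$. Hence $M^k(r)\subseteq\fm^L\widetilde M$ for large $k$.

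By the Artin--Rees lemma, $(M_1\cap M^k)(r)$ maps to zero in $M_1(r)\otimes_{C_0(r)}K$ for large $k$. This means that its image in $M_1/\fp M_1$ is torsion.
\end{proof}

It is therefore enough to prove that each $M^k/M^{k+1}$ is good. An element $f$ of this module is given by its leading term $f(y,\xi)$, where $y\in\fr^X$ and $\xi\in\fn^X$, which is homogeneous of degree $k$ in $\xi$. On leading terms, substitutions act as on polynomial maps on the Lie algebra $\fr\ltimes\fn$ with $\fn$ abelian. The mark operators act through the $\fr$-module $B_K$. The part of order $k-1$ in the infinitesimal equivariance of $f$ gives
\begin{equation}\label{inner}
f\bigl(y,(\xi_x+[\nu,y_x])_{x\in X}\bigr)=f(y,\xi)\qquad(\nu\in\fn).
\end{equation}

The \emph{type} of a term records its degree $k_\sigma$ in each isotypic component $\fn_\sigma$ of $\fn$, and the distribution of each set of marks among the isotypic components of $B_K$. There are finitely many types. Ordering them gives a finite filtration of $M^k/M^{k+1}$. Each factor $Q\in\cK$ embeds in the $S$-module $\widehat Q$ of all polynomial maps of one type, and its elements satisfy \eqref{inner}. We say that $\sigma$ \emph{occurs} if $k_\sigma>0$.

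If some mark lies in a nontrivial $\fr$-module, then $Q$ is good by Lemma \ref{scalars}(b). So we assume that all marks lie in trivial modules. The operators of $Q$ are then zero. Two cases remain.

\subsection*{The first case}

\begin{proposition}\label{gauge}
If $\Id(\fr)$ does not vanish on $\fr\ltimes\sigma$ for some $\sigma$ which occurs, then $Q$ is good.
\end{proposition}

\begin{proof}
Such a module $\sigma$ is nontrivial. Let $\Sigma$ consist of those of largest dimension $d$, and write $\cT=\cT_\Sigma$ and $\fc=\fc_\Sigma$. Let $A\subseteq\prod_{\sigma\in\Sigma}\End\sigma\otimes S$ be the algebra generated by $\cT$ and the image of $\cA$. It is a finite $\cT$-module.

A \emph{row} is a finitely supported family $(a_x)_{x\in X}$ in $A$, viewed as the map $\xi\mapsto\sum a_x\xi_x$. Every $w\in\FF$ can be written as $w=\sum w_xx$ in $U(\FF)=\cA$, and in $\fr\ltimes\sigma$ we have
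$$w(y+\xi)=w(y)+\sum_xw_x(y)\xi_x .$$
We call $(w_x)$ the row of $w$. Let $R_1$ be the module of rows with $\sum a_xx=0$, and let $R_0\subseteq R_1$ be the $\cT$-span of the rows of the elements of $\Id(\fr)$. If $w\in\Id(\fr)$ and $a\in\cA$, then $aw\in\Id(\fr)$ has the row $(aw_x)$. So $R_0$ is a left $A$-module.

We claim that the annihilator $\fb$ of the finite $\cT$-module $R_1/R_0$ is large. Fix $\sigma\in\Sigma$, work in $r$ variables with $r$ large, and localize at the kernel of the map $c\mapsto c_\sigma(y^0)$. Choose $d^2$ elements of $\cA_+$ whose values at $y^0$ form a basis of $\End\sigma$. Their Gram determinant for the trace form becomes a unit. By Cramer's rule they become a basis of $A$, so the fiber of $A$ over $K$ is $\End\sigma$. The map $(a_x)\mapsto\sum a_xx$ becomes surjective, as $\sigma$ is nontrivial. Hence the fiber of $R_1$ consists of the linear maps $\sigma^r\to\sigma$ which kill the inner tuples $([\nu,y^0_x])_x$.

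The image of $R_0$ spans a left $\End\sigma$-submodule of this fiber, and such a submodule consists of all maps which vanish on its common kernel. Let $\xi$ lie in this kernel. The subalgebra of $\fr\ltimes\sigma$ generated by $y^0+\xi$ satisfies $\Id(\fr)$, so it is proper. It maps onto $\fr$, so it is the graph of a cocycle. As $H^1(\fr,\sigma)=0$, the tuple $\xi$ is inner. Thus $R_0$ spans the fiber of $R_1$, and the claim follows from Nakayama's lemma.

Let $c_1,c_3\in\fc$ and $c_2\in\fb$, and let $\sum v_{x'}x'\in\cA_+$ realize $c_1$. For each $x\in X$ the row
$$\xi\longmapsto c_1\xi_x-x\sum_{x'}v_{x'}\xi_{x'}$$
lies in $R_1$. Its product with $c_2$ is therefore a sum $\sum_i\tau_i\cdot(\text{row of }w_i)$ with $\tau_i\in\cT$ and $w_i\in\Id(\fr)$. Let $a_i$ realize $c_3\tau_i$ and put $w^{(x)}=\sum a_iw_i\in\Id(\fr)$. With $c=c_1c_2c_3$ we get, in $\fr\ltimes\fn_\sigma$,
$$w^{(x)}(y+\xi)=c_\sigma\xi_x+[\nu_\sigma,y_x]\qquad(\sigma\in\Sigma),$$
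where $\nu_\sigma$ depends on $y$ and $\xi$ but not on $x$. For the other modules $\sigma$ which occur, $w^{(x)}$ vanishes on $\fr\ltimes\fn_\sigma$: either the $w_i$ vanish there, or $\dim\sigma<d$. By additivity, such elements $w^{(x)}$ exist for every $c$ in the large ideal $\fc'=\fc\fb\fc$.

The $w^{(x)}$ have no linear terms, so for $s\in F$ the substitution $x\mapsto x+sw^{(x)}$ $(x\in X)$ fixes $\Lambda$. By \eqref{inner} it acts on $Q$ as multiplication by $\prod_{\sigma\in\Sigma}(1+sc_\sigma)^{k_\sigma}$. Taking the top coefficient in $s$, we see that Lemma \ref{scalars}(a) applies.
\end{proof}

\subsection*{The second case}
We now assume that $\Id(\fr)$ vanishes on $\fr\ltimes\sigma$ for every $\sigma$ which occurs.

Suppose first that $\fr$ is abelian. Then all these $\sigma$ are trivial, so the elements of $Q$ are determined by their values with all variables and marks in the centralizer of $\fr$. This centralizer lies in a proper Levi subalgebra. By the definition of $M_\bj$ we get $Q=0$.

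So assume that $\fr$ is not abelian. Let $\fs_1,\dots,\fs_q$ be its simple ideals of largest dimension $d$. Let $\fs$ be their sum and write $\fr=\fs\oplus\fr_2$.

\begin{lemma}\label{split}
If $\sigma$ occurs, then either $\sigma\cong\fs_i$ for some $i$, or $\fs$ acts trivially on $\sigma$ and $\dim\sigma<d$.
\end{lemma}

\begin{proof}
A value $g=g_d(a_1,a_2,\dots)$ with $a_k\in\cA_+$ acts as a scalar on each $\fs_i$ and as zero on $\fr_2$. Hence $g[x,z]=[gx,z]$ is an identity of $\fr$, and therefore of $\fr\ltimes\sigma$. This gives
$$\sigma(g)\sigma(x)=\sigma(gx)\qquad(x\in\fr),$$
for arbitrary $a_k$ in the augmentation ideal of $U(\fr)$.

Suppose that $\sigma\not\cong\fs_i$. By the density theorem we can choose the $a_k$ to kill $\sigma$ while $g$ is the identity on $\fs_i$. So $\fs_i$ acts trivially on $\sigma$. Suppose next that all of $\fs$ acts trivially and $\dim\sigma\ge d$. Then the right hand side is zero, $\sigma(\fr)\sigma=\sigma$, and we can choose $\sigma(g)\ne0$. This is a contradiction.
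\end{proof}

Consequently the semidirect product of $\fr$ with the components $\fn_\sigma$ which occur is a direct product $L_1\times L_2$. Here $L_1=\bigoplus_i\fs_i\otimes Z_i$, where $Z_i$ is the sum of $K$ and a finite dimensional ideal of square zero. The algebra $L_2$ is the semidirect product of $\fr_2$ with irreducible modules of dimension less than $d$.

The module $\widehat Q$ consists of polynomial maps on $L_1^X\times L_2^X$. So two copies of $\GL(V)$ act on $\Lambda\otimes\widehat Q$: the first on the $L_1$-coordinates, and the second on the $L_2$-coordinates and on $\Lambda$. We denote by $\partial'_{x\to x'}$ the operators of the Lie algebra of the first copy.

Apply Lemma \ref{traces} to the action of $\cA$ on $L_1$, with $Z=(\bigoplus Z_i)\otimes K[L_1^X]$. We obtain $\cT$ and $\fc$. For $c\in\cT$, let $c_i\in S$ be its $i$-th coordinate modulo the ideal of square zero. An operator which realizes an element of $\fc$ kills $\fr_2$ and the remaining irreducible modules, so a product of two such operators kills $L_2$. Thus every element of $\fd=\fc^2$ is realized by an operator which kills $L_2$.

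For new sets of marks $\bl$, let $\pi$ be the projection of $(\Lambda\otimes\widehat Q)[\bl]$ onto the terms in which all the new marks lie in $L_1$. Put $Q\{\bl\}=\pi(Q[\bl])$. This is a member of $\cK$, with the operators of the new marks. If $N\subseteq\Lambda\otimes Q$ is a $\Lambda$-submodule, then $N\{\bl\}=\pi(N[\bl])$ is a $\Lambda$-submodule of $\Lambda\otimes Q\{\bl\}$, stable under these operators.

\begin{lemma}\label{marked}
If $\bl\ne0$, then $Q\{\bl\}$ is good. Moreover, for every $\Lambda$-submodule $N\subseteq\Lambda\otimes Q$ and large $L$,
\begin{equation}\label{deepmark}
N\{1\}\cap(\Lambda\otimes\fd^LQ\{1\})\subseteq\fd N\{1\}\subseteq N[1].
\end{equation}
\end{lemma}

\begin{proof}
Choose a set of $l\ge1$ new marks. The algebra $(\cT^{\otimes l})^{S_l}$ acts on $\pi(\widehat Q[\bl])$ by multiplying these marks by elements of $Z$. Its ideal $(\fd^{\otimes l})^{S_l}$ is spanned by the elements $c^{\otimes l}$, and $c^{\otimes l}$ acts as $\theta_l(a)$ if $a$ realizes $c$.

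Choose $c\in\fd$ with all $c_i\neq0$. The operator $c^{\otimes l}$ is annihilated by a polynomial whose roots are products of the $c_i$. These roots are nonzero and integral over $C$. So $c^{\otimes l}$ is annihilated by a polynomial over $C$ with nonzero constant term. As in Lemma \ref{scalars}, the quotients of $Q\{\bl\}$ by the powers of our ideal are torsion, and Lemma \ref{handle} applies.

For one mark, \eqref{AR} gives the first inclusion in \eqref{deepmark}. For the second, realize $c\in\fd$ by an operator $a$ which kills $L_2$. Then $\theta_1(a)$ kills the terms in which the mark lies in $L_2$ or in $\Lambda$. So $c\,\pi(u)=\theta_1(a)u\in N[1]$ for $u\in N[1]$.
\end{proof}

We want to show that a sufficiently deep part of $N$ is stable under both copies of $\GL(V)$. For this we need a notion of depth which both copies respect.

Let $\fz$ be the centralizer of $\fs$ in $\fsl_n$. Both $\fs$ and $\fz$ are defined over $F$, and $\fr\subseteq\fs\oplus\fz$. Let $C^\sharp$ be the image in $S$ of the ring of invariants of $(\fs\oplus\fz)^X$, over $F$, under the connected reductive group with Lie algebra $\fs\oplus\fz$. It is stable under both copies of $\GL(V)$, and it contains $C$ and the functions $c_i$.

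The ring $C^\sharp$ is finite over $C$, by Hilbert's criterion. Indeed, a tuple in $\fs\oplus\fz$ on which $(C_0)_+$ vanishes generates a Lie algebra of nilpotent matrices. This algebra lies in the nilradical of a Borel subalgebra of $\fs\oplus\fz$, so all invariants of positive degree vanish on the tuple.

Let $Q^\sharp\subseteq\widehat Q$ be the $C^\sharp$-module generated by the $\GL(V)\times\GL(V)$-span of $Q$ over $F$. It is a finite $C$-module. Let $\fe\subseteq C^\sharp$ be the product, over $i=1,\dots,q$, of the ideals generated by $\{c_i:c\in\fc\}$. For $N\subseteq\Lambda\otimes Q$ put
$$N_m=N\cap(\Lambda\otimes\fe^mQ^\sharp).$$
The module $\fe^mQ^\sharp$ is stable under substitutions and under both copies of $\GL(V)$. For $m\ge1$ all its terms have positive degree in the $L_1$-coordinates. Since $\fe\cap C\ne0$, the module $Q/(Q\cap\fe^mQ^\sharp)$ is torsion, and so it is good.

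\begin{lemma}\label{deep}
Let $N$ be a $\Lambda$-submodule of $\Lambda\otimes Q$. For large $m$ and all $f\in N_m$ and $x\in X$, we have $\pi(\partial_{x\to z}f)\in\fd N\{1\}$. In particular $N_m$ is stable under both copies of $\GL(V)$.
\end{lemma}

\begin{proof}
Let $Y$ be the module generated by $\pi(Q^\sharp[1])$ under $C^\sharp$, $\cT$ and the projections of the mark to the summands of $L_1$. It is finite over $C$. On the $i$-th summand we have $(c-c_i)(c'-c'_i)=0$ for $c,c'\in\fc$. Hence $\fe^2Y\subseteq\fc Y$ and $\fe^4Y\subseteq\fd Y$.

By the Leibniz rule, $\pi(\partial_{x\to z}f)$ lies in $N\{1\}\cap(\Lambda\otimes\fe^{m-1}Y)$. Apply the ordinary Artin--Rees lemma to the inclusion $\cT Q\{1\}\subseteq Y$ of finite $C\otimes\cT$-modules. It shows that, for any given $L$ and for large $m$, this element lies in $\Lambda\otimes\fd^LQ\{1\}$. The first assertion now follows from \eqref{deepmark}.

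Substituting $x'$ for $z$ and using \eqref{deepmark} again, we get $\partial'_{x\to x'}f\in N$, and hence $\partial'_{x\to x'}f\in N_m$. So $N_m$ is stable under the first copy of $\GL(V)$. It is also stable under the diagonal copy.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{goodlie}]
Let $N^{(1)}\subseteq N^{(2)}\subseteq\cdots$ be $\Lambda$-submodules of $\Lambda\otimes Q$, with union $N$. By Lemma \ref{marked}, $N^{(i)}\{1\}=N\{1\}$ for some $i$. Choose $m\geq1$ as in Lemma \ref{deep}. For $f\in N_m$ we get
$$\pi(\partial_{x\to z}f)\in\fd N^{(i)}\{1\}\subseteq N^{(i)}[1].$$
So the operator $\sum_x\partial'_{x\to x}$ maps $N_m$ into $N^{(i)}$. This operator multiplies a term by its degree in the $L_1$-coordinates. It preserves $N_m$ and is diagonalizable on it with positive eigenvalues, so it maps $N_m$ onto itself. Hence $N_m\subseteq N^{(i)}$. The chain also stabilizes modulo $N_m$, since $Q/(Q\cap\fe^mQ^\sharp)$ is good. This proves the ACC.

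Now let $\Lambda$ be connected and let $N$ be any $\Lambda$-submodule of $\Lambda\otimes Q$. Choose $m\geq1$ as in Lemma \ref{deep}. The quotient $N/N_m$ is rational. The module $N_m$ is a polynomial representation of $\GL(V)\times\GL(V)$ which has no part of degree zero for the first factor. Apply the cancellation \eqref{euler} to all $r$ variables of the first factor. This gives
$$\sum_{\bl=(l_1,\dots,l_r)}(-t_1)^{l_1}\cdots(-t_r)^{l_r}\,\Hilb_{N_m\{\bl\}}(t_1,\dots,t_r)=0 .$$
The sum is finite, because $N_m\{\bl\}=0$ if some $l_i>\dim L_1$. The terms with $\bl\ne0$ are rational by Lemma \ref{marked}. The remaining term is $\Hilb_{N_m}$. So $N$ is rational and $Q$ is good, which completes the induction.
\end{proof}

\section{A special case: one generator in positive characteristic}\label{special}

In this section we prove Theorem \ref{charp} by a direct computation. The construction also shows how differential forms appear inside $T$-ideals as soon as $H$ is not semisimple.

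Let $F$ be an infinite field of characteristic $p>0$ and let $H^+=\ker\varepsilon$. Let $\lambda\in H$ be a nonzero right integral. Then $\lambda H^+=0$ and $H\lambda=F\lambda$. Since $H$ is not semisimple, $\varepsilon(\lambda)=0$ (see \cite{Mo}).

Let $\FF$ be the free $H$-module algebra on one generator $x$, let $J$ be the ideal generated by $H^+x$, and put $y=\lambda x$. The ideal $J$ is stable under $H$ and under endomorphisms, and $\FF/J=xF[x]$. Modulo $J^2$ we have
\begin{equation}\label{divided}
\lambda J\equiv0,\qquad\lambda(x^n)\equiv\sum_{i+j=n-1}x^iyx^j .
\end{equation}

Let $E$ be the span of the words $x^ayx^byx^cyx^d$. Then $E\cap J^4=0$. We identify $E$ with $F[u_0,u_1,u_2,u_3]$ by sending this word to $u_0^au_1^bu_2^cu_3^d$. Modulo $J^4$, every element of $H$ acts on $E$ by a scalar. Multiplication by $x$ on the left or right is multiplication by $u_0$ or $u_3$, and multiplication by $J$ is zero.

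Consider an endomorphism of $\FF$ which sends $x$ to an element congruent to $\varphi(x)\in xF[x]$ modulo $J$. By \eqref{divided}, it acts on $E$ modulo $J^4$ by
$$f\longmapsto f\bigl(\varphi(u_0),\dots,\varphi(u_3)\bigr)\prod_{i=1}^3\frac{\varphi(u_i)-\varphi(u_{i-1})}{u_i-u_{i-1}} .$$
Therefore the differential form
$$\omega(f)=(u-u_0)(u-u_3)f(u_0,u,u,u_3)\,du$$
is transformed by pullback along $\varphi$, applied to each of $u_0,u,u_3$.

For a real number $\theta>0$, let $\Omega_\theta$ be the span of the forms $u_0^au_3^bu^{n-1}du$ with $v_p(n)\le\theta a$, where $v_p$ is the $p$-adic valuation. It is stable under multiplication by $u_0$ and $u_3$. It is also stable under pullback. Indeed, pullback does not lower the degree in $u_0$, and the identity $n\varphi^{n-1}\varphi'=(\varphi^n)'$ over $\mathbb Z$ shows that $u^{m-1}$ does not occur in $\varphi^{n-1}\varphi'$ over $F$ when $v_p(m)>v_p(n)$. Hence
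$$\Gamma_\theta=J^4+\omega^{-1}(\Omega_\theta)$$
is a graded $H$-stable ideal which is stable under all endomorphisms. So $\FF/\Gamma_\theta$ is relatively free of rank one. It is PI, because $\FF/J$ is commutative and $J^4\subseteq\Gamma_\theta$.

\begin{proof}[Proof of Theorem \ref{charp}]
If $\theta<\theta'$, then $\Gamma_\theta\subseteq\Gamma_{\theta'}$, and we claim that the inclusion is strict. Choose integers $a,k$ with $\theta a<k\le\theta'a$, and put $q=p^{k+1}$. The form
$$u_0^a\,u^{p^k-1}(u-u_0)^q(u-u_3)^q\,du$$
lies in the image of $\omega$. All its terms have $v_p(n)=k$ and degree at least $a$ in $u_0$, and some term has degree exactly $a$ in $u_0$. So the form lies in $\Omega_{\theta'}$ but not in $\Omega_\theta$.

It follows that the algebras $\FF/\Gamma_\theta$ have pairwise distinct Hilbert series. Only countably many power series with integer coefficients are rational functions. So the Hilbert series of $\FF/\Gamma_\theta$ is not a rational function for all but countably many $\theta$.
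\end{proof}

\end{document}
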